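\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calV}{{\mathcal V}}

\title{Long-time asymptotics of Ricci flow on\\ asymptotically conical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On an asymptotically conical surface of negative Euler characteristic, the rescaled Ricci flow
$g(t)/2t$ is known to converge on compact sets to a hyperbolic metric with cusps. We determine its
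behaviour uniformly on the whole surface, to all orders in $1/\log t$. The surface divides into a
hyperbolic core, a long hyperbolic collar on each end, and an expanding soliton beyond each collar.
On the core the error has exact order $(\log t)^{-2}$, and its first three terms are given explicitly by
Eisenstein series. The leading term is also found for initial metrics which satisfy only a condition on
area growth; in that generality the convergence can be arbitrarily slow.
\end{abstract}

\section{Introduction}
This paper concerns the long-time behaviour of Ricci flow on open surfaces of finite topological type and
negative Euler characteristic. If the ends are asymptotic to hyperbolic cusps or funnels, the normalized
flow converges uniformly to a metric of constant curvature, by work of Ji, Mazzeo and Sesum \cite{JMS} and of
Albin, Aldana and Rochon \cite{AAR}. We consider conical ends, for which uniform convergence is impossible.

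A surface $(M,g_0)$ is asymptotically conical (AC) if it has finitely many ends, on the $j$th of which $g_0$
approaches a cone $dr^2+\alpha_j^2r^2d\theta^2$ at a polynomial rate; see \S 2. Throughout, $M$ is
connected and oriented and $\chi(M)<0$. Conformally, $M$ is then a compact Riemann surface with $\ell\ge1$
punctures. It carries a complete conformal metric $h$ of Gauss curvature $-1$, and it has disjoint ends
$D_j=\{s\ge s_0\}$, $s_0\ge 1$, on which $h=s^{-2}(ds^2+d\theta^2)$, $\theta\in\RR/2\pi\mathbb Z$. In these
coordinates
\begin{equation}\label{eq:cone}
g_0=2\alpha_j^2e^{2(\alpha_js+b_j)}\bigl(1+\calO(e^{-\beta s})\bigr)(ds^2+d\theta^2)\quad\mbox{on }D_j,
\end{equation}
where $\alpha_j,\beta>0$ and $b_j\in\RR$ (Lemma \ref{le:conf}).

The problem is to describe, as $t\to\infty$, the complete solution of
\begin{equation}\label{eq:rf}
\del_tg=-Rg,\qquad g(0)=g_0 .
\end{equation}
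Isenberg, Mazzeo and Sesum \cite{IMS} proved that $C^{-1}g_0\le g(t)\le C(1+t)g_0$ and that $g(t)/2t\to h$
smoothly on compact sets. Giesen and Topping \cite{GT} extended this local convergence to every initial
metric on every surface of hyperbolic conformal type. They also obtained the uniform rate $\calO(1/t)$ when
$g_0\le Ch$, a condition which no AC metric satisfies. These are the strongest results we know of in this
setting. They do not determine the rate of convergence, nor how the cusps which are forming are joined to the
cones which persist at infinity. Our main result answers both questions.

Set $\tau=\frac12\log t$ and $\tilde g(\tau)=g(t)/2t$, and on $D_j$ put
\[
\sigma=\alpha_js,\qquad y=\sigma/\tau,\qquad x=\sigma-\tau,\qquad \gamma=\alpha_j^2(ds^2+d\theta^2).
\]
Let $E_j(\cdot,z)$ be the Eisenstein series of the $j$th cusp, normalized to be asymptotic to $s^z$ there, and
write $E_j=E_j(\cdot,2)$ and $\dot E_j=\del_zE_j(\cdot,2)$. The soliton profile $V$ and the universal constant $I$ are
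defined in \eqref{eq:defV} and \eqref{eq:defI}. Fix a smooth function $r\ge2$ on $M$ comparable to $e^\sigma$ on the ends.
The quotient of two conformal metrics is regarded as a function.

\begin{thm}\label{th:main}
Let $g_0$ be AC or, more generally, any smooth conformal metric satisfying \eqref{eq:cone}. Then $\tilde g$
has a complete asymptotic expansion in powers of $1/\tau$ and $\log\tau$, valid uniformly on $M$ with all
derivatives, in the sense of Theorem \ref{th:exp}. Moreover, the following hold, for some integer $m$.
\begin{enumerate}
\item[(a)] On $M\times(0,\infty)$, with implied constants depending only on $g_0$,
\[
\frac{g(t)}{g_0}\asymp 1+\frac{t}{r^2}\left(\frac1{\log^2r}+\frac1{1+\log^2(t/r^2)}\right).
\]
For large $t$ and every $k$, $\sup_M|\nabla^kR|_{g(t)}\le C_kt^{-1-k/2}$.
\item[(b)] In $C^\infty$ on compact subsets of $M$,
\begin{equation}\label{eq:core}
\log\frac{\tilde g}{h}=\frac{\pi^2}{3\tau^2}\sum_{j=1}^\ell\alpha_j^2
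\left(E_j+\frac{(\frac43\log\tau+d_j)E_j-\frac23\dot E_j}{\tau}\right)+\calO\Bigl(\frac{\log^m\tau}{\tau^4}\Bigr),
\end{equation}
where $d_j=2b_j+2I+\frac49-\frac23\log(4\pi^2\alpha_j)$.
\item[(c)] For $y$ in a compact subset of $(0,1)$,
\[
\tilde g=\Bigl(1+\calO\Bigl(\frac{\log\tau}{\tau}\Bigr)\Bigr)\frac{\pi^2}{\tau^2\sin^2\pi y}\,\gamma .
\]
The shortest loop freely homotopic to $\del D_j$ has $\tilde g$-length
\[
\frac{2\pi^2\alpha_j}{\tau-\frac13\log(\tau/4\pi)-b_j-I+o(1)} .
\]
\item[(d)] For each $x_0\in\RR$, $\tilde g=(1+\calO(\tau^{-1}\log^m\tau))V(x+b_j)\gamma$ uniformly on $\{x\ge x_0\}$.
\end{enumerate}
\end{thm}

Thus the flow on any open set remembers the numbers $\alpha_j$ and $b_j$. All other features of $g_0$ within its
conformal class are forgotten at a polynomial rate.

\begin{cor}\label{co:rigid}
Let $g_0$ and $g_0'$ be conformal to $h$ and satisfy \eqref{eq:cone}. The following are equivalent:
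\begin{enumerate}
\item[(i)] $g'(t)/g(t)=1+o((\log t)^{-3})$ on some nonempty open set;
\item[(ii)] $\alpha_j'=\alpha_j$ and $b_j'=b_j$ for all $j$;
\item[(iii)] $g'(t)/g(t)=1+\calO(t^{-\delta})$ uniformly on $M$, for some $\delta>0$.
\end{enumerate}
\end{cor}

The leading term of \eqref{eq:core} requires no pointwise hypothesis on $g_0$. Let $A_j(L)$ denote the
$g_0$-area of $\{s_0\le s\le L\}\subset D_j$.

\begin{thm}\label{th:area}
Let $g_0$ be any smooth conformal metric on the punctured surface $M$, possibly incomplete, and let $g(t)$ be
its instantaneously complete Ricci flow. Let $\lambda:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded, with
$\lambda(t\lambda(t)^{\pm5})/\lambda(t)\to1$ as $t\to\infty$. If $\lambda(A_j(L))/L\to a_j\in[0,\infty)$ as
$L\to\infty$ for each $j$, then
\[
\lambda(t)^2\log\frac{g(t)}{2th}\longrightarrow\frac{\pi^2}{3}\sum_{j=1}^\ell a_j^2E_j
\]
uniformly on compact sets.
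\end{thm}

The choice $\lambda\sim\frac12\log t$ covers all metrics with $\log A_j(L)=2\alpha_jL+o(L)$. One may also take
$\lambda$ continuous, strictly increasing and as slowly growing as desired, with $\lambda(t^2)\le\lambda(t)+1$, and
choose a complete $g_0$ with $\lambda(A_j(L))\sim L$. So the convergence in \cite{GT} can be arbitrarily slow.

Several ingredients come from earlier work. The soliton with one cusp and one conical end is known; see
\cite{BM}, \cite{Ra}, and the classification of expanders in \cite{PT}. Expanding solitons were related to
blow-downs of flows with conical ends, in other settings, by Schulze and Simon \cite{SS} and by Lott and Zhang \cite{LZ}.
Obitsu and Wolpert \cite{OW} found $E_j$ as the first correction term for hyperbolic metrics with a pinching
geodesic. Melrose and Zhu \cite{MZ} expanded such metrics to all orders on a manifold with corners, and our formal
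construction is a parabolic analogue of theirs, with an additional face for the soliton. The proof of
Theorem \ref{th:area} uses the smoothing estimate of Topping and Yin \cite{TY}.

The paper is organized as follows. After some preliminaries, \S 3 constructs a family of metrics which solves the
flow equation to infinite order in $1/\tau$. In \S 4 we show by barriers that the true solution follows this
family, and in \S 5 we compute the first coefficients. Theorem \ref{th:area} is proved in \S 6, independently of
\S\S 3--5. The appendix contains the comparison principle.

\section{Preliminaries}
We collect here what we need about AC metrics, the flow, Eisenstein series and the soliton. The following
definition asks less than the one in \cite{IMS}.

\begin{defn}
A smooth metric $g_0$ on a surface of finite topology is AC if on each end
$g_0=dr^2+\alpha_j^2r^2d\theta^2+k_j$, where $\alpha_j>0$ and, with respect to the cone metric,
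$|k_j|\le Cr^{-\nu}$ for some $\nu>0$ and $|\nabla k_j|\le C$.
\end{defn}

\begin{lem}\label{le:conf}
Each end of an AC surface is conformally a punctured disc, and \eqref{eq:cone} holds.
\end{lem}
\begin{proof}
In the coordinate $z_0=r^{-1/\alpha}e^{-i\theta}$ the cone is $\alpha^2|z_0|^{-2\alpha-2}|dz_0|^2$. The coefficients of
$\check g=\alpha^{-2}|z_0|^{2\alpha+2}g_0$ are Euclidean up to $\calO(|z_0|^{\alpha\nu})$, and their first derivatives are
$\calO(|z_0|^{-1-\alpha})$. By interpolation they are $C^{0,\beta}$ across $z_0=0$ for some $\beta\in(0,1)$. The
Korn--Lichtenstein theorem \cite{Cn} gives a $C^{1,\beta}$ coordinate $z$, vanishing at $z_0=0$, in which $\check g$ is a
positive $C^{0,\beta}$ multiple of $|dz|^2$. Then $|z|=c|z_0|(1+\calO(|z_0|^\beta))$, so
\[
g_0=c'|z|^{-2\alpha-2}(1+\calO(|z|^\beta))|dz|^2 .
\]
This form persists in any holomorphic coordinate centred at the puncture, and $e^{-s-i\theta}$ is such a coordinate.
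\end{proof}

We use the following results on the flow. Here $g_0$ is any smooth conformal metric on $M$.
\begin{enumerate}
\item[(F1)] There is a unique solution of \eqref{eq:rf} on $[0,\infty)$ which is complete for $t>0$. It lies above every
conformal Ricci flow whose initial metric is at most $g_0$ (\cite[Theorem 1.3]{GT}, \cite{To}).
\item[(F2)] This solution satisfies $g(t)\ge2th$ \cite[Lemma 2.1]{GT} and $R\ge-1/t$ \cite{Chen}. In particular
$g(t)/t$ is nonincreasing.
\item[(F3)] If $H$ is a complete hyperbolic metric on a surface, then any conformal Ricci flow on it with $g(0)\le CH$
satisfies $g(t)\le(2t+C)H$ \cite[Lemma 2.1]{GT}.
\item[(F4)] If $u>0$ is a smooth solution of $\del_tu=\Delta\log u$ on the unit disc and $t\ge\|u(0)\|_{L^1}$, then
$u(t)\le Ct$ on the concentric disc of radius $1/2$, with $C$ universal \cite[Theorem 1.1]{TY}.
\end{enumerate}

For a family $H(\tau)$ of conformal metrics define
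\[
\calE(H)=\del_\tau\log H+R_H+2 .
\]
Equation \eqref{eq:rf} says that $\calE(\tilde g)=0$. Since $R_{e^wH}=e^{-w}(R_H-\Delta_Hw)$,
\begin{equation}\label{eq:E}
\calE(e^wH)-\calE(H)=\del_\tau w-e^{-w}\Delta_Hw-(1-e^{-w})R_H .
\end{equation}

The Eisenstein series $E_j(\cdot,z)$ is holomorphic in $\mathrm{Re}\,z>1$, is positive for real $z$, and satisfies
\[
\Delta_hE_j(\cdot,z)=z(z-1)E_j(\cdot,z),\qquad E_j(\cdot,z)=\delta_{ij}s^z+\calO(s^{1-\mathrm{Re}\,z})\ \mbox{ on }D_i,
\]
locally uniformly in $z$; see \cite[Chapter 3]{Iw}. Setting $\calL_c=2-\Delta_h$, we have $\calL_cE_j=0$ and
$\calL_c\dot E_j=-3E_j$, and $\dot E_j=\delta_{ij}s^2\log s+o(1)$ on $D_i$. Comparison with small multiples of $\sum E_j$
shows that
\begin{equation}\label{eq:uniq}
\calL_cf=0\ \mbox{ and }\ f=o(s^2)\mbox{ on every end}\quad\Longrightarrow\quad f=0 .
\end{equation}

Finally we describe the soliton. For $0<q<1$ let
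\begin{equation}\label{eq:defV}
\calV(q)=-2q-2\log(1-q),\qquad x(q)=\tfrac12\log\calV(q)-\int_q^1\frac{dp}{\calV(p)} .
\end{equation}
Then $dx/dq=1/((1-q)\calV)$, and $x$ maps $(0,1)$ onto $\RR$. Let $q(x)$ be the inverse function and put
$V(x)=\calV(q(x))$. We have
\[
q'=(1-q)V,\qquad V'=2qV .
\]
Hence $V(\sigma-\tau+b)\gamma$ has scalar curvature $-2(1-q)<0$ and satisfies $\calE=0$.

Call a function of $x$ \emph{rapidly decreasing} if it and all its derivatives are $\calO(e^{-Nx})$ for every $N$ as
$x\to+\infty$. Since $1-q\le e^{-V/2}$, both $1-q$ and $\log V-2x$ are rapidly decreasing. At the other end,
$\calV=q^2+\frac23q^3+\cdots$, so
\begin{equation}\label{eq:defI}
x=-\frac1q+\frac13\log q+1-I+\calO(q),\qquad I:=\int_0^1\Bigl(\frac1{\calV(p)}-\frac1{p^2}+\frac2{3p}\Bigr)dp,
\end{equation}
where the remainder is analytic at $q=0$. Inverting this by iteration shows that, as $x\to-\infty$, both $|x|q$ and
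$x^2V$ have expansions $1+\sum_{k\ge1}|x|^{-k}p_k(\log|x|)$ with polynomials $p_k$. The differential equations
show that these may be differentiated termwise. Since $V^{-1/2}=1/q-1/3+\calO(q)$, the first term is
\begin{equation}\label{eq:Vexp}
\log\bigl(x^2V(x+b)\bigr)=\frac{\frac23\log|x|+2b+2I-\frac43+o(1)}{|x|}\qquad(x\to-\infty).
\end{equation}

\section{Existence of approximate solutions}
Our aim in this section is a family $G(\tau)$ with $\calE(G)=\calO(\tau^{-N})$ for every $N$. We work on
$\tau\ge\tau_0$, with $\tau_0$ large, and write $\eps=1/\tau$.

We attach three kinds of boundary faces at $\eps=0$ to $M\times[\tau_0,\infty)$. The \emph{core face} $F_c$ is reached
with the point of $M$ fixed. On each end there is a \emph{neck face} $F_n$, reached with $y\in(0,1)$ and $\theta$ fixed,
and a \emph{soliton face} $F_s$, reached with $x\in\RR$ and $\theta$ fixed. Along with $\theta$, the coordinates at
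the corners are
\[
\begin{array}{llll}
\xi=1/\sigma,\ \ y, & \eps=\xi y, & F_n=\{\xi=0\}, & F_c=\{y=0\};\\[2pt]
\zeta=-1/x,\ \ \eta=1-y,\quad & \eps=\zeta\eta,\quad & F_n=\{\zeta=0\},\quad & F_s=\{\eta=0\}.
\end{array}
\]
The derivative $\del_\tau$ is always taken at a fixed point of $M$. In the two corner charts and in the chart $(x,\eps)$
we have, respectively,
\begin{equation}\label{eq:vf}
\begin{array}{ll}
\sigma\del_\sigma=y\del_y-\xi\del_\xi, & \del_\tau=-\eps\,y\del_y;\\[2pt]
|x|\del_\sigma=\zeta\del_\zeta-\eta\del_\eta,\qquad & \del_\tau=\zeta\bigl((1-\eta)\eta\del_\eta-\zeta\del_\zeta\bigr);\\[2pt]
\del_\sigma=\del_x, & \del_\tau=-\del_x-\eps^2\del_\eps .
\end{array}
\end{equation}
All of these vector fields are tangent to the boundary.

We use polyhomogeneous functions in the usual sense \cite[\S 2A]{Ma}, always with nonnegative integer exponents.
Thus at a face with defining function $\rho$ there is an expansion $\sum_{k\ge0}\sum_{l\le m_k}\rho^k(\log\rho)^lf_{kl}$,
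at a corner there is a joint expansion in both defining functions, and these may be differentiated by vector fields
tangent to the boundary. A function \emph{vanishes} at a face if the terms with $k=0$ are absent there.

\begin{defn}
Let $\calA$ be the space of polyhomogeneous functions $f$ such that
\begin{enumerate}
\item[(i)] $\del_\theta f$ vanishes to infinite order at the neck faces and is zero for $y\ge2/3$;
\item[(ii)] on $\{x\ge0\}$, $f$ is polyhomogeneous in $\eps$ with values in the rapidly decreasing functions of $x$.
\end{enumerate}
\end{defn}

This space is closed under products, and $\eps\calA$ consists of the elements which vanish at every face. If
$w\in\eps^k\calA$ with $k\ge1$, then $e^w-1\in\eps^k\calA$, and $w=\calO(\eps^k|\log\eps|^m)$ uniformly for some $m$.
For $f\in\calA$ and a face $F$, let $f|_F$ be the term of order $\eps^0$ in the expansion of $f$ at the interior of $F$.
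It is a polynomial in $\log\eps$ whose coefficients are polyhomogeneous functions on $F$.

We start from an explicit gluing. Let $\Lambda(y)=\pi^2/\sin^2\pi y$, so that $\eps^2\Lambda\gamma$ is the complete
hyperbolic metric on the annulus $0<\sigma<\tau$. Fix $\sigma_0>\max_j\alpha_js_0$ and a smooth $\psi:\RR\to[0,1]$ which is $0$ on
$(-\infty,\sigma_0]$ and $1$ on $[\sigma_0+1,\infty)$. Put $G_0=h$ away from the ends, and on $D_j$ put
\begin{equation}\label{eq:G0}
G_0=\begin{cases}
\bigl(y^2\Lambda(y)\,x^2V(x+b_j)\bigr)^{\psi(\sigma)}\,h, & y\le2/3,\\[2pt]
\bigl((1-y)^2\Lambda(y)\bigr)^{\psi(-x)}\,V(x+b_j)\gamma, & y\ge1/3,
\end{cases}
\end{equation}
a factor with exponent zero being read as $1$. Where $\chi:=\psi(\sigma)\psi(-x)$ equals one, both lines reduce to
$x^2V(x+b_j)\cdot\eps^2\Lambda\gamma$, so the definition is consistent. Note that $G_0$ is exactly the soliton for
$x\ge-\sigma_0$, and that on $D_j$
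\begin{equation}\label{eq:size}
G_0\asymp(\sigma^{-2}+x^{-2})\gamma\quad(x\le-1),\qquad G_0\asymp e^{2x}\gamma\quad(x\ge-1).
\end{equation}
Let $\calL=\del_\tau-\Delta_{G_0}-R_{G_0}$ be the linearization of $\calE$ at $G_0$.

\begin{lem}\label{le:G0}
We have $R_{G_0}+2\bigl(1-\psi(\sigma)q(x+b_j)\bigr)\in\eps\calA$ and $\calE(G_0)\in\eps\calA$, where $\psi(\sigma)q$ is
extended by zero off the ends. The operators $\del_\tau$, $\Delta_{G_0}$ and $\calL$ preserve $\calA$. For $f\in\calA$, the
terms $(\calL f)|_F$ at $F=F_c,F_n,F_s$ are obtained by applying to the coefficients of $f|_F$ the operators
\[
\calL_c=2-\Delta_h,\qquad \calL_n=2-\Lambda^{-1}\del_y^2,\qquad \calL_s=2(1-q)-\del_x-V^{-1}\del_x^2,
\]
respectively, where $q$ and $V$ are evaluated at $x+b_j$.
\end{lem}
\begin{proof}
Near $F_c$, $F_n$ and $F_s$, corners included, $G_0$ equals $e^a$ times $h$, $\eps^2\Lambda\gamma$ and $V\gamma$ respectively.
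In each case $a$ is polyhomogeneous, independent of $\theta$, and vanishes at the face in question. This follows from
\eqref{eq:G0} and the expansion of $x^2V$, since $1/|x|=\zeta=\xi y/(1-y)$.

The radial parts of the three model Laplacians are $\sigma^2\del_\sigma^2$, $\Lambda^{-1}\del_y^2$ and $V^{-1}\del_x^2$. By
\eqref{eq:vf} each is a polynomial in tangent vector fields with polyhomogeneous coefficients. The angular part is
zero for $y\ge2/3$. Elsewhere on the ends it is a polyhomogeneous multiple of $\xi^{-2}\del_\theta^2$, which by condition (i)
preserves $\calA$ and contributes nothing at $F_n$. By \eqref{eq:vf} again, $\del_\tau$ acts on leading terms as zero at
$F_c$ and $F_n$, and as $-\del_x$ at $F_s$.

The three models have curvatures $-2$, $-2$ and $-2(1-q)$. The first and third satisfy $\calE=0$, while
\begin{equation}\label{eq:Eneck}
\calE(\eps^2\Lambda\gamma)=-2\eps Z(\pi y),\qquad Z(\phi):=1-\phi\cot\phi ,
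\end{equation}
which is polyhomogeneous and vanishes at $F_n$. All the assertions now follow from the conformal transformation laws
for $\Delta$ and $R$ and from \eqref{eq:E}.
\end{proof}

We next invert the three model operators.

\begin{lem}\label{le:model}
Each of the following spaces is mapped onto itself by the operator named.
\begin{enumerate}
\item[(n)] By $\calL_n$: the polyhomogeneous functions of $y\in[0,1]$.
\item[(s)] By $\calL_s$: the smooth functions on $\RR$ which are rapidly decreasing at $+\infty$ and polyhomogeneous in
$1/|x|$, with exponents $k\ge1$, at $-\infty$.
\item[(c)] By $\calL_c$: the smooth functions on $M$ which on each end are polyhomogeneous in $1/s$, with exponents
$k\ge1$ and coefficients independent of $\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
Only surjectivity needs proof. Let $f$ be the given right hand side.

(n) With $\phi=\pi y$ we have $\calL_n=2-\sin^2\phi\,\del_\phi^2$. Its kernel is spanned by $Z$ and
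$Z^*(\phi)=Z(\pi-\phi)=Z+\pi\cot\phi$, and $Z^*Z'-Z(Z^*)'=\pi$. A solution is
\[
w=\frac1\pi\Bigl(Z^*\int_0^\phi\frac{Zf}{\sin^2}+Z\int_\phi^\pi\frac{Z^*f}{\sin^2}\Bigr).
\]
Since $\phi^{-2}Z$ and $\phi Z^*$ are smooth at $0$, termwise integration shows that $w$ is polyhomogeneous there
with exponents $k\ge0$. The other endpoint is symmetric.

(s) We may assume $b_j=0$. One checks that $\calL_sq=0$, and reduction of order gives the solution
\[
w(x)=q(x)\int_x^\infty\frac{Y}{q^2},\qquad Y(x)=(1-q(x))\int_{-\infty}^x\frac{qVf}{1-q}.
\]
At $-\infty$ the exponents of $qVf$ are at least $4$, those of $Y/q^2$ are at least $1$, and so those of $w$ are at least $1$.
At $+\infty$ we use $V/(1-q)=(1/(1-q))'$ and split the integral at $x/2$ to get
\[
|Y(x)|\le\sup|f|\,\exp\Bigl(-\int_{x/2}^xV\Bigr)+\sup_{[x/2,\infty)}|f| .
\]
So $w$ and $w'$ are $\calO(e^{-Nx})$ for all $N$. The equation gives the same for higher derivatives.

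(c) For each $k$, the operator $2-s^2\del_s^2$ maps $s^{-k}\RR[\log s]$ onto itself. By asymptotic summation we
may therefore assume that $f$ and all its derivatives are $\calO(s^{-\infty})$. Solving Dirichlet problems on an
exhaustion, with the barriers $\pm\frac12\sup|f|$, gives a bounded solution $w$. On an end, its mean $\bar w$ over
$\theta$ is a bounded solution of $2\bar w-s^2\bar w''=\calO(s^{-\infty})$, so $\bar w=c/s+\calO(s^{-\infty})$. By the
Poincar\'e inequality on the circle, the bounded function $v(s)=\int(w-\bar w)^2d\theta$ satisfies
$v''\ge v-\int f^2d\theta$. Comparing with $Cs^{-N}+\delta s$ for large $s$ and letting $\delta\to0$ gives
$v=\calO(s^{-\infty})$. Interior elliptic estimates on the flat cylinder now show that $w-c/s$ and all its derivatives
are $\calO(s^{-\infty})$.
\end{proof}

\begin{prop}\label{pr:formal}
There is $w\in\eps\calA$ such that $G=e^wG_0$ satisfies $\calE(G)\in\eps^k\calA$ for every $k$.
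\end{prop}
\begin{proof}
We first show that for each $f\in\calA$ there is $v\in\calA$ with $\calL v-f\in\eps\calA$. We apply right inverses of the
model operators, given by Lemma \ref{le:model}, to each coefficient of a polynomial in $\log\eps$. On every end put
$v_n=\chi\,\calL_n^{-1}(f|_{F_n})$. Then $v_n\in\calA$, and $f'=f-\calL v_n$ vanishes at the neck faces. Consequently the
coefficients of $f'|_{F_c}$ and $f'|_{F_s}$ lie in the spaces (c) and (s). Let $\chi_c(y)$ be a cutoff equal to $1$ for $y\le1/3$
and off the ends, and to $0$ for $y\ge2/3$. Put
\[
v_c=\chi_c\,\calL_c^{-1}(f'|_{F_c}),\qquad v_s=(1-\chi_c)\,\calL_s^{-1}(f'|_{F_s}).
\]
These lie in $\calA$, and they vanish at the neck faces because their exponents in $\xi$ and $\zeta$ are at least one.
By Lemma \ref{le:G0}, $\calL(v_n+v_c+v_s)-f$ vanishes at every face, as required.

By \eqref{eq:E}, $\calE(e^wG_0)=\calE(G_0)+\calL w+\calQ(w)$, where
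\[
\calQ(w)=(1-e^{-w})\Delta_{G_0}w+(e^{-w}-1+w)R_{G_0}.
\]
If $w\in\eps\calA$, $v\in\calA$ and $k\ge1$, then $\calQ(w-\eps^kv)-\calQ(w)\in\eps^{k+1}\calA$ and
$\calL(\eps^kv)=\eps^k\calL v-k\eps^{k+1}v$. So if $\calE(e^wG_0)=\eps^kf$ and $v$ is chosen as above, replacing $w$ by
$w-\eps^kv$ puts the error in $\eps^{k+1}\calA$. Start with $w=0$ and $k=1$, and sum the corrections asymptotically
using cutoffs in $\eps$.
\end{proof}

\section{A priori bounds, I}
We now compare $G$ with the true solution. In this section and the next, $g_0$ satisfies \eqref{eq:cone}. The precise
form of the expansion in Theorem \ref{th:main} is as follows.

\begin{thm}\label{th:exp}
Let $G_0$ be given by \eqref{eq:G0} and $w\in\eps\calA$ by Proposition \ref{pr:formal}. Then $\tilde g=e^{w+w_\infty}G_0$, where
for all $i$, $k$ and $N$,
\[
\sup_M|\nabla^k\del_\tau^iw_\infty|_{G_0}=\calO(\tau^{-N})\qquad\mbox{as }\tau\to\infty .
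\]
In particular the expansion depends only on the conformal class and the numbers $\alpha_j,b_j$.
\end{thm}

Errors are damped by the negative curvature where $x\le1$. Where $x\ge1$ the curvature is too small for this,
but the soliton moves outward, and so a weight which decays in $x$ takes over the same role. By convention, sets such as
$\{x\le1\}$ include the complement of the ends. Fix a smooth function $\omega(x)$ with $\omega=0$ on $\{x\le0\}$,
$0\le\omega'\le1$, and $\omega'=1$ on $\{x\ge1\}$.

\begin{lem}\label{le:barrier}
Given $A,c>0$ there is $\mu_0>0$ with the following property. Let $0<\mu\le\mu_0$, and let $H(\tau)$ be a family of conformal
metrics with
\[
R_H\le-c\ \mbox{ on }\{x\le1\},\qquad H\ge c\gamma\ \mbox{ on }\{x\ge0\},\qquad R_H\le\tfrac14\mu e^{-A}\ \mbox{ on }M.
\]
If $0<a(\tau)\le A$ and $a'\ge-\mu a/4$, then $B=a(\tau)e^{-\mu\omega}$ satisfies
\[
\pm\bigl(\calE(e^{\pm B}H)-\calE(H)\bigr)\ge\tfrac14\mu B .
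\]
\end{lem}
\begin{proof}
By \eqref{eq:E} and $\del_\tau x=-1$, the left side divided by $B$ is
\[
\frac{a'}{a}+\mu\omega'-e^{\mp B}\frac{\gamma}{H}\bigl(\mu^2(\omega')^2-\mu\omega''\bigr)-\vartheta R_H,
\qquad \vartheta=\frac{\pm(1-e^{\mp B})}{B}\in[e^{-A},e^A].
\]
On $\{x\le1\}$ this is at least $ce^{-A}-C(A,c)\mu$. On $\{x\ge1\}$ it is at least $\mu/2-c^{-1}e^A\mu^2$. Both exceed
$\mu/4$ when $\mu$ is small.
\end{proof}

By Lemma \ref{le:G0} there are $c>0$ and $\tau_1$ such that, for $\tau\ge\tau_1$, the family $G_0$ has bounded negative
curvature, satisfies the first two hypotheses of Lemma \ref{le:barrier}, and has $|\calE(G_0)|\le c/2$. Put
$t_1=e^{2\tau_1}$ and
\[
\hat g(\tau)=\frac{g(t-t_1)}{2t},\qquad t=e^{2\tau}\ge t_1 .
\]
Then $\calE(\hat g)=0$. Also, $\log(\hat g/G_0)$ is bounded on bounded time intervals. Indeed, $g_0$ is uniformly equivalent to
the complete metric $\bar g=G_0(\tau_1)$. The flow $\bar g(t)$ of this metric keeps the curvature bounds $-C\le R\le0$, so it remains
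uniformly equivalent to $\bar g$ for bounded $t$. By (F1), $C^{-1}\bar g(Ct)\le g(t)\le C\bar g(t/C)$. We may therefore
use the comparison principle, Lemma \ref{le:comp}.

\begin{prop}\label{pr:first}
There are $A,\mu_1>0$ such that $|\log(\hat g/G_0)|\le Ae^{-\mu_1\omega}$ for all $\tau\ge\tau_1$.
\end{prop}
\begin{proof}
By \eqref{eq:cone}, $\hat g(\tau_1)=e^{2(x+b_j)}(1+\calO(e^{-\beta s}))\gamma$. So the estimate holds at $\tau_1$ for some $A\ge1$ and all
sufficiently small $\mu_1$. Take $\mu_1\le\min(1,\mu_0)$ and $B=Ae^{-\mu_1\omega}$. On $\{x\ge0\}$ we have $\calE(G_0)=0$, and Lemma
\ref{le:barrier} gives $\pm\calE(e^{\pm B}G_0)\ge0$. On $\{x\le0\}$ we have $B=A$, and \eqref{eq:E} gives
$\pm\calE(e^{\pm B}G_0)\ge(1-e^{-1})c-c/2>0$. Now apply Lemma \ref{le:comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exp}]
Let $f=\log(\hat g/G)$. Since $w\in\eps\calA$, Proposition \ref{pr:first} gives $|f|\le A_1e^{-\mu_1\omega}$ for all
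$\tau\ge\tau_1$. Fix $\mu\le\min(\mu_1,\mu_0(A_1,c/2))$. As $\tau\to\infty$, both $w$ and $R_G-R_{G_0}$ tend to zero uniformly. Hence
$G$ satisfies the hypotheses of Lemma \ref{le:barrier}, with constants $A_1$ and $c/2$, for large $\tau$.

Given $N$, we have $|\calE(G)|\le C_N\tau^{-N}e^{-\omega}$. Put
\[
B=A_1(\tau_2/\tau)^Ne^{-\mu\omega},\qquad\tau\ge\tau_2,
\]
where $\tau_2$ is so large that those hypotheses hold, $N/\tau_2\le\mu/4$, and $\mu A_1\tau_2^N\ge4C_N$. Then $|f|\le B$ at $\tau_2$,
and $\pm\calE(e^{\pm B}G)\ge\mu B/4-|\calE(G)|\ge0$. By Lemma \ref{le:comp}, $|f|\le B=\calO(\tau^{-N})$.

To estimate derivatives, fix a point $p$ and a large time $\tau'$. On the universal cover, $p$ is the centre of a conformal
disc such that, after rescaling to the unit disc, the logarithm of the conformal factor of $G$ has all space and time
derivatives bounded for $|\tau-\tau'|\le1$, uniformly in $p$ and $\tau'$. On a fixed compact set this is clear. On the ends,
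take the $\gamma$-disc whose radius is a small multiple of $\min(\sigma,|x|)$ if $x\le-1$ and of $e^{-x}$ if $x\ge-1$, and use
\eqref{eq:vf}, \eqref{eq:G0} and \eqref{eq:size}. By \eqref{eq:E},
\[
\del_\tau f-e^{-f}\Delta_Gf-\frac{1-e^{-f}}{f}R_G\,f=-\calE(G).
\]
In these discs this is a uniformly parabolic equation with bounded coefficients. The Krylov--Safonov and Schauder
estimates show that all derivatives of $f$ are $\calO(\tau^{-N})$.

Finally, $\tilde g(\tau)=(1+t_1/t)\,\hat g\bigl(\tau+\frac12\log(1+t_1/t)\bigr)$. So $\log(\tilde g/\hat g)$ is
$\calO(e^{-2\tau})$, with all derivatives, in the same discs.
\end{proof}

\section{The first terms of the expansion}
It remains to read off the statements of Theorem \ref{th:main}. By Theorem \ref{th:exp} we may compute with $G$ in place of $\tilde g$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Part (d) is immediate from \eqref{eq:G0} and $w\in\eps\calA$. For large $t$, the first estimate in (a) follows from
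\eqref{eq:size}, because $g_0\asymp r^2\gamma$ and $e^{2x}\asymp r^2/t$ on the ends. For bounded $t$ both sides are comparable
to $1$. The curvature of $\tilde g$ has bounded derivatives of all orders in the discs used above, and rescaling
gives the second estimate in (a).

Next consider a neck face, and put $\phi=\pi y$. There
\begin{equation}\label{eq:neck}
G=\eps^2\Lambda\exp\bigl(\eps U+\calO(\eps^2|\log\eps|^m)\bigr)\gamma,
\end{equation}
where $U$ is a polynomial in $\log\eps$ with coefficients depending on $y$. By \eqref{eq:Eneck} and \eqref{eq:E}, the terms of order
$\eps$ in $\calE(G)$ give $\calL_nU=2Z$. Using $\calL_nZ=\calL_n\cot\phi=0$, one verifies that the general solution is
\begin{equation}\label{eq:U}
U=\frac43\cot\phi\int_0^\phi Z+\Bigl(\kappa-\frac23\log\sin\phi\Bigr)Z+\kappa'\cot\phi ,
\end{equation}
where $\kappa$ and $\kappa'$ are polynomials in $\log\eps$. We determine these at the two corners.

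At $F_n\cap F_c$, the coefficient of $\xi^1y^0$ in $\log(G/h)$ is $\kappa'/\pi$. Since $\log(G/h)$ vanishes at $F_c$, we get $\kappa'=0$.

At $F_n\cap F_s$ we have $\phi=\pi-\pi\eta$ and $Z=1/\eta+\calO(\eta)$, while
\[
\int_0^\phi Z=\phi-\phi\log\sin\phi+\int_0^\phi\log\sin=\pi\bigl(1-\log(2\pi\eta)\bigr)+o(1).
\]
So by \eqref{eq:U} the coefficient of $\zeta^1\eta^0$ in $\log(G/\eps^2\Lambda\gamma)$ is $\kappa+\frac23\log(4\pi\eta)-\frac43$. On the other
hand, the leading term of this function at $F_s$ is $\log(x^2V(x+b_j))$. By \eqref{eq:Vexp} the same coefficient is therefore
$-\frac23\log\zeta+2b_j+2I-\frac43$. Since $\zeta\eta=1/\tau$,
\begin{equation}\label{eq:kappa}
\kappa=2b_j+2I+\tfrac23\log(\tau/4\pi).
\end{equation}
In particular $U=\calO(\log\tau)$ locally in $y$, which is the first assertion of (c).

By \eqref{eq:size}, the minimum of $G/\gamma$ on $D_j$ is attained with $y$ in a fixed compact subset of $(0,1)$. The function
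$\Lambda$ has the nondegenerate minimum $\pi^2$ at $y=1/2$, where $U=\kappa$. By \eqref{eq:neck}, the minimum of $G/\gamma$ and its values on
the circle $y=1/2$ are all of the form $\pi^2\eps^2e^{\eps\kappa+o(\eps)}$. So the least length of a loop in $D_j$ homotopic to $\del D_j$ is
\[
2\pi^2\alpha_j\,\eps\,e^{\eps\kappa/2+o(\eps)}=\frac{2\pi^2\alpha_j}{\tau-\kappa/2+o(1)} .
\]
Since $\chi(M)<0$, a loop in this class cannot lie in another end. If it leaves $D_j$, it therefore meets a fixed compact set, and
its length is bounded below because $\tilde g\ge h$. This proves (c).

For (b), expand $W=\log(G/h)\sim\sum_{k\ge1}\eps^kW_k$ at $F_c$, where each $W_k$ is a polynomial in $\log\eps$. A term
$\xi^iy^k=\eps^k\sigma^{k-i}$ of the corner expansion, with its logarithmic factors, contributes to $W_k$. The terms with $i\le1$ are
those of $\log(y^2\Lambda)+\eps U$. As $\phi\to0$,
\[
\log(y^2\Lambda)=\frac{\phi^2}{3}+\calO(\phi^4),\qquad
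U=\frac{\phi^2}3\Bigl(\frac49+\kappa-\frac23\log\phi\Bigr)+\calO(\phi^4|\log\phi|).
\]
Substituting $\phi=\pi\eps\alpha_js$ and \eqref{eq:kappa}, we find on $D_j$, coefficientwise in $\log\eps$, that
\begin{gather*}
W_1=o(s^2),\qquad W_2=\frac{\pi^2}3\alpha_j^2s^2+o(s^2),\\
W_3=\frac{\pi^2}3\alpha_j^2s^2\Bigl(\frac43\log\tau+d_j-\frac23\log s\Bigr)+o(s^2).
\end{gather*}
Now $\del_\tau W-e^{-W}\Delta_hW+2(1-e^{-W})=\calE(G)$ vanishes to infinite order. At order $\eps$ this gives $\calL_cW_1=0$, so $W_1=0$ by
\eqref{eq:uniq}. At order $\eps^2$ it gives $\calL_cW_2=0$, so $W_2=\frac{\pi^2}3\sum\alpha_j^2E_j$. At order $\eps^3$ it gives
$\calL_cW_3=2W_2$. Since $\calL_c\dot E_j=-3E_j$, the coefficient of $\tau^{-3}$ in \eqref{eq:core} solves this equation. It has the same
asymptotics as $W_3$, so it equals $W_3$ by \eqref{eq:uniq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:rigid}]
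The $E_j$ are real analytic and linearly independent, hence linearly independent on every open set. If (i) holds, the
terms of order $\tau^{-2}$ in \eqref{eq:core} give $\alpha_j'=\alpha_j$, and then those of order $\tau^{-3}$ give $b_j'=b_j$.

If (ii) holds, the two flows have the same $G_0$ and $\tau_1$, so $|\log(\hat g'/\hat g)|\le Ae^{-\mu_1\omega}$ for some $A,\mu_1>0$ by
Proposition \ref{pr:first}. By the proof of Theorem \ref{th:exp}, $H=\hat g$ has bounded curvature and satisfies the hypotheses of
Lemma \ref{le:barrier} for some $\mu\le\mu_1$ and all $\tau\ge\tau_2$, with $\tau_2$ large. Take $a=Ae^{-\mu(\tau-\tau_2)/4}$. Since
$\calE(\hat g)=0$, Lemma \ref{le:comp} gives (iii) with $\delta=\mu/8$. Clearly (iii) implies (i).
\end{proof}

\section{A priori bounds, II}
We turn to Theorem \ref{th:area}, which follows from the two propositions below. Write $\lambda=\lambda(t)$ and
$W(t)=\log(g(t)/2th)$. By (F2), $W$ is nonnegative and nonincreasing in $t$. We shall use that $e^fh$ is hyperbolic exactly when
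$\Delta_hf=2(e^f-1)$, and that
\[
\Psi(y):=\log\frac{\pi^2y^2}{\sin^2\pi y}\ \ge\ \frac{\pi^2y^2}{3},\qquad \Psi(y)\sim\frac{\pi^2y^2}{3}\ \mbox{ as }y\to0 .
\]
In this section $y\in(0,1)$ is a parameter. The hypotheses and the monotonicity of $\lambda$ imply that, for fixed $a$ and large $t$,
\begin{equation}\label{eq:areas}
A_j(\lambda/a+1)\le t\lambda^{-5}\ \mbox{ if }a>a_j,\qquad A_j(\lambda/a)\ge t\lambda^5\ \mbox{ if }0<a<a_j .
\end{equation}
They also imply that $t\lambda^{-5}\to\infty$.

\begin{prop}
Uniformly on compact sets, $\lambda^2W(t)\le\frac{\pi^2}3\sum a_j^2E_j+o(1)$.
\end{prop}
\begin{proof}
Fix $a_j'>a_j$ and put $L_j=\lambda/a_j'$. Let $M_L$ be $M$ with the sets $\{s\ge L_j\}\subset D_j$ removed, and let $e^fh$ be its
complete hyperbolic metric. By the Schwarz lemma, $f\ge0$.

Put $t_*=t\lambda^{-5}$. By \eqref{eq:areas} we can apply (F4) at time $t_*$ on the unit discs of the flat cylinder centred in
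$\{s_0+1\le s\le L_j\}$. We can also apply it on finitely many fixed coordinate discs covering the rest of $M_L$. This gives
$g(t_*)\le Ct_*\lambda^2h$ on $M_L$. By (F3), $g(t)\le(2t+Ct_*\lambda^2)e^fh$, so
\[
W(t)\le f+C\lambda^{-3}\quad\mbox{on }M_L .
\]
By the Schwarz lemma again, $e^fh$ is at most the complete hyperbolic metric of the annulus $s_0<s<L_j$. Hence $f\le\Psi(y)+o(1)$ on the
circles $s=yL_j$. On these circles $S=\frac{\pi^2}3\sum L_j^{-2}E_j$ tends to $\pi^2y^2/3$. Since $\Delta_hf\ge2f$ and
$\Delta_hS=2S$, the maximum principle gives
\[
f\le\Bigl(\frac{3\Psi(y)}{\pi^2y^2}+o(1)\Bigr)S
\]
on the compact region which they bound. Let $t\to\infty$, then $y\to0$ and $a_j'\to a_j$.
\end{proof}

For the lower bound we cannot compare initial metrics, since the area of $g_0$ may be concentrated on very small sets.
Instead we pass to a time average of $W$, which satisfies an elliptic inequality with $g_0$ as a source term. This average is
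essentially the K\"ahler potential of the flow, and the inequality $W(T)\le P$ below is a form of the Harnack
inequality used in \cite{TY}.

\begin{prop}
Uniformly on compact sets, $\lambda^2W(t)\ge\frac{\pi^2}3\sum a_j^2E_j-o(1)$.
\end{prop}
\begin{proof}
Let $J=\{j:a_j>0\}$; since $W\ge0$, we may assume $J\neq\emptyset$. Put
\[
T=t\lambda^3,\qquad P=\frac1T\int_0^TW(t')\,dt' .
\]
The function $W(t')+\log2t'$ is smooth up to $t'=0$, so $P$ is smooth. By monotonicity, $0\le W(T)\le P$ on $M$, and
$P\le W(t)+C_K\lambda^{-3}$ on each compact set $K$. It therefore suffices to prove the bound for $P$. Integrating
$\del_t(g/h)=\Delta_hW+2$ over $[0,T]$ gives
\begin{equation}\label{eq:P}
\Delta_hP=2(e^{W(T)}-1)-\frac{g_0}{Th}\le2(e^P-1)-\frac{g_0}{Th}.
\end{equation}

The first step is to show that $P$ is large on a suitable circle in each $D_j$, $j\in J$. By \eqref{eq:areas} we can choose
$L_j<L_j'$, both asymptotic to $\lambda/a_j$, so that the annulus $L_j<s<L_j'$ has $g_0$-area greater than $4\pi T$. Choose a smooth
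$\rho\ge0$, compactly supported in this annulus, with $\int\rho\,ds\,d\theta=1$ and $4\pi T\rho\,(ds^2+d\theta^2)\le g_0$. Let $\Delta$ be the
flat Laplacian. By \eqref{eq:P}, $\hat P=P-2\log s$ satisfies
\[
\Delta\hat P\le2e^{\hat P}-4\pi\rho\quad\mbox{on }D_j .
\]
Let $e^\Phi(ds^2+d\theta^2)$ be the complete hyperbolic metric on $(\RR\times S^1)\setminus\{(0,0)\}$, a thrice-punctured sphere. The
asymptotics at its three cusps and the Schwarz lemma give
\[
\Delta\Phi=2e^\Phi-4\pi\delta_{(0,0)},\qquad c(1+|s|)^{-2}\le e^\Phi\le s^{-2}.
\]
The convolution $Q=\Phi*\rho$ on $\RR\times S^1$ is smooth, and Jensen's inequality gives $\Delta Q\ge2e^Q-4\pi\rho$. So $Q-\hat P$ has no
positive interior maximum. Since $P\ge0$, we have $Q\le-2\log(L_j-s_0)\le\hat P$ at $s=s_0$, and
$Q-\hat P\le2\log(s/(s-L_j'))\to0$ as $s\to\infty$. Hence $Q\le\hat P$ on $D_j$. In particular
\begin{equation}\label{eq:large}
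\min_{s=L_j}e^P\ge\frac{cL_j^2}{(1+L_j'-L_j)^2}\longrightarrow\infty .
\end{equation}

The second step carries this across the collar. For fixed $k>1$ the function
\[
2\log\frac{\pi s/(kL_j)}{\sin\bigl(\pi(s+s_0)/(kL_j)\bigr)}
\]
solves $\Delta_hf=2(e^f-1)$ on $s_0\le s\le L_j$. For large $t$ it is negative at $s=s_0$, and it remains bounded at $s=L_j$. By \eqref{eq:P},
\eqref{eq:large} and the maximum principle, it lies below $P$. At $s=yL_j$ it tends to $\Psi(y/k)$. Letting $k\to1$, we obtain
\begin{equation}\label{eq:mid}
\liminf_{t\to\infty}\ \min_{s=yL_j}P\ge\frac{\pi^2y^2}3\qquad(j\in J).
\end{equation}

The last step takes place on the region $\Omega$ obtained by removing $\{s>yL_j\}$ from $D_j$ for each $j\in J$. With all sums over $J$, put
\begin{gather*}
S=\frac{\pi^2}3\sum L_j^{-2}E_j,\qquad S_1=\sum L_j^{-4}\bigl(E_j(\cdot,4)-1\bigr),\\
S_2=(\Delta_h-2)S_1=\sum L_j^{-4}\bigl(10E_j(\cdot,4)+2\bigr).
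\end{gather*}
Then $|S_1|\le S_2$ and $S^2\le C_1S_2$ on $M$, where $C_1$ depends only on $M$. For large $t$ we also have $S_2\le Cy^4$ on $\Omega$, with $C$
independent of $y$. Fix $\delta\in(0,1)$ and let $f=(1-\delta)S+8C_1S_1$. If $y$ is small and $t$ is large, then on $\Omega$
\[
f^2\le2S^2+128C_1^2S_2^2\le4C_1S_2\le1,
\]
and therefore
\[
\Delta_hf=2f+8C_1S_2\ge2f+2f^2\ge2(e^f-1).
\]
On $\del\Omega$, $f$ tends to $(1-\delta)\pi^2y^2/3+8C_1y^4$. By \eqref{eq:mid}, if $y$ is small enough then $f\le P$ there for large $t$. Far
out on the ends with $j\notin J$ we have $f<0\le P$. The maximum principle now gives $P\ge f$ on $\Omega$. Since
$\lambda^2f\to(1-\delta)\frac{\pi^2}3\sum a_j^2E_j$ uniformly on compact sets and $\delta$ is arbitrary, the proof is complete.
\end{proof}

\section{Appendix: comparison principle}
We record the form of the maximum principle used in \S\S 4 and 5.

\begin{lem}\label{le:comp}
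Let $H_1,H_2$ be smooth families of conformal metrics on $M\times[\tau',\tau'']$. Suppose that $\log(H_1/H_2)$ is bounded and that one
of the two families has bounded curvature. If $\calE(H_1)\le\calE(H_2)$ and $H_1(\tau')\le H_2(\tau')$, then $H_1\le H_2$ throughout.
\end{lem}
\begin{proof}
Let $f=\log(H_1/H_2)$. Apply \eqref{eq:E} with the family of bounded curvature as background. This gives
$\del_\tau f\le\Delta_Hf+C|f|$, where $H$ is the other family. Let $\varrho\ge1$ be a smooth function equal to $s$ far out on the ends.
Since $s$ is harmonic, $\Delta_H\varrho$ has compact support and is bounded. So for $C'$ large and any $\delta>0$, the function
$\delta e^{C'\tau}\varrho$ is a strict supersolution. It exceeds $f$ at $\tau'$ and outside a compact set, so there can be no first point of
contact. Let $\delta\to0$.
\end{proof}

\end{document}
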